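\documentclass[a4paper,10pt,leqno]{article}
\usepackage[top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt
\vrule height .3pt width 5pt depth 0pt}}\nolimits}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{A short proof of the uniqueness of boundary tangent cones for $2$-dimensional area-minimizing currents}
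\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of De Lellis, Nardulli and Steinbr\"uchel: a $2$-dimensional area-minimizing current bounded by an integer multiple of a $C^{1,\alpha}$ curve converges to a unique tangent cone at each boundary point, at a polynomial rate. The proof rests on a filling inequality for arbitrary curves in the sphere, which follows from Parseval's identity. It does not use the earlier theorems of White and of Hirsch and Marini, and recovers both.
\end{abstract}

\section{Introduction}

For a current $T$ in $\R^{2+n}$, let $T_{p,\rho}$ be its image under the map $x\mapsto (x-p)/\rho$. This note contains a new proof of the following result of De Lellis, Nardulli and Steinbr\"uchel \cite[Theorem 1.1]{DNS}. Our terminology is that of \cite{Federer,Simon}.

\begin{Theorem}\label{t:main}
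Let $U\subset\R^{2+n}$ be open, let $\Gamma\subset U$ be an embedded $C^{1,\alpha}$ curve with $\alpha>0$, and let $Q\in\Z$. Suppose that $T$ is a $2$-dimensional area-minimizing integral current in $U$ with $\partial T=Q\cur{\Gamma}$. Then for each $p\in\Gamma$ the currents $T_{p,\rho}$ converge, as $\rho\downarrow0$, to a single area-minimizing cone.
\end{Theorem}

The interior case $Q=0$ is due to White \cite{White}, and was extended to almost minimizers by De Lellis, Spadaro and Spolaor \cite{DSS}. Hirsch and Marini \cite{HM} treated $Q=1$. In higher dimensions, Fleschler \cite{Fleschler} has proved uniqueness at points of density $Q/2$ on $C^2$ boundaries.

The $2$-dimensional proofs go through an epiperimetric inequality for curves close to the cross section of an area-minimizing cone. One first classifies these cones. One then shows by compactness that the slices of $T$ are close to a cross section, chooses an optimal plane for each component of a slice, approximates the component by a Lipschitz graph, and compares with a harmonic graph. For general $Q$, a further compactness argument in \cite{DNS} reduces the inequality to that of \cite{HM}.

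Here these steps are replaced by one computation (Lemma \ref{l:fourier}). We parametrize a curve in the unit sphere with constant speed and extend \emph{all} its coordinates harmonically. The resulting surface has less area than the cone over the curve, by an amount which depends only on the length and is positive unless the length is a multiple of $\pi$. The curve need not be close to any cone. When this gain is inserted in the monotonicity formula, it shows both that twice the density is an integer and that the excess decays. From the theory of currents we need only slicing, the homotopy formula, the closure theorem and the decomposition of $1$-dimensional currents into curves.

Several ingredients are borrowed. Deducing uniqueness from a gain over the cone is the scheme of Reifenberg \cite{Reifenberg} and White, and our monotonicity computation is modelled on \cite{DSS,HM}. Slices are split into curves in \cite{White,DSS,HM,DNS}, and arcs are reflected across the boundary line in \cite{HM}. Applying Parseval's identity to a constant speed parametrization is Hurwitz's method for the isoperimetric problem \cite{Hurwitz}, and bounding area by the energy of a harmonic extension is classical in Plateau's problem \cite{Douglas}. An epiperimetric inequality for mass ratios slightly \emph{below} an integer was found by Rivi\`ere \cite{Riviere}. What appears to be new is the unconditional inequality of Proposition \ref{p:filling}, with its proof.

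\section{Almost minimizers and the rate of convergence}

As in \cite{DNS}, we prove a quantitative statement for a wider class of currents. Balls $\bB_\rho(x)$ are open, and we write $\bB_\rho$ and $T_\rho$ when the center is the origin.

\begin{Definition}[{\cite[Definition 1.1]{HM}}]
A $2$-dimensional integral current $T$ is \emph{$(\Lambda,r,\alpha)$-almost minimizing at $x$} if
\begin{equation}\label{e:am}
\|T\|(\bB_\rho(x))\le(1+\Lambda\rho^\alpha)\,\|T+\partial Y\|(\bB_\rho(x))
\end{equation}
whenever $0<\rho<r$ and $Y$ is a $3$-dimensional integral current supported in $\bB_\rho(x)$.
\end{Definition}

We use this in the following form. If $\|T\|(\partial\bB_\rho(x))=0$ and $H$ is an integer rectifiable current in $\overline\bB_\rho(x)$ with $\partial H=\partial(T\res\bB_\rho(x))$, then
\begin{equation}\label{e:am2}
(1-\Lambda\rho^\alpha)\,\|T\|(\bB_\rho(x))\le\bM(H).
\end{equation}
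To see this, let $Y$ be the cone with vertex $x$ over the cycle $H-T\res\bB_\rho(x)$, and apply \eqref{e:am} with radii decreasing to $\rho$.

The density, the excess and the H\"older seminorm of $\Gamma$ are
\begin{gather*}
\Theta(T,p):=\lim_{\rho\downarrow0}\frac{\|T\|(\bB_\rho(p))}{\pi\rho^2},\qquad
e(p,\rho):=\frac{\|T\|(\bB_\rho(p))}{\pi\rho^2}-\Theta(T,p),\\
[\Gamma]_\alpha:=\sup_{x\ne y\in\Gamma}\frac{|T_x\Gamma-T_y\Gamma|}{|x-y|^\alpha},
\end{gather*}
where a tangent line is identified with the orthogonal projection onto it. The existence of the density is part of Proposition \ref{p:mono}. The flat distance $\mathbf d_{\bB_1}(T,S)$ is the infimum of $\|X\|(\bB_1)+\|Y\|(\bB_1)$ over all locally integral $X,Y$ such that $T-S=X+\partial Y$ in the common domain of $T$ and $S$. The Hausdorff distance is denoted by $\dist_H$.

\begin{Theorem}\label{t:rate}
Given $\alpha>0$ and $\Theta_0\ge0$, there are $C,\eps_0,\beta>0$ for which the following holds. Let $0<r\le1$ and suppose that
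\begin{itemize}
\item[(a)] $\Gamma\subset\bB_r(p)$ is an embedded $C^{1,\alpha}$ arc through $p$, ending on $\partial\bB_r(p)$, with $r^\alpha[\Gamma]_\alpha\le\eps_0$;
\item[(b)] $T$ is a $2$-dimensional integral current in $\bB_r(p)\subset\R^{2+n}$, and $\partial T=Q\cur\Gamma$ for some $Q\in\Z$;
\item[(c)] $T$ is $(\Lambda,r,\alpha)$-almost minimizing at $p$, where $0\le\Lambda r^\alpha\le\eps_0$;
\item[(d)] $\Theta(T,p)=\Theta_0$ and $e(p,r)\le\eps_0$.
\end{itemize}
Set $E:=|e(p,r)|+r^\alpha(\Lambda+[\Gamma]_\alpha)$. Then $T_{p,\rho}$ converges to an area-minimizing cone $S$ with $\partial S=Q\cur{T_p\Gamma}$, and for $0<\rho\le r$
\begin{align}
|e(p,\rho)|&\le CE\,(\rho/r)^{2\beta},\label{e:excess}\\
\mathbf d_{\bB_1}(T_{p,\rho},S)&\le CE^{1/2}(\rho/r)^{\beta}.\label{e:flat}
\end{align}
If moreover $Q\neq0$ and \eqref{e:am} holds in every ball contained in $\bB_r(p)$ and centered in $\spt T$, then for $0<\rho\le r/2$
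\begin{equation}\label{e:haus}
\dist_H\big(\spt T_{p,\rho}\cap\overline\bB_1,\ \spt S\cap\overline\bB_1\big)\le CE^{1/6}(\rho/r)^{\beta/3}.
\end{equation}
\end{Theorem}

\begin{Remark}\label{r:compare}
The arXiv version of \cite[Theorem 2.1]{DNS} differs from this statement in two respects, and in both it needs correction. First, it has $\Lambda^2+[\Gamma]_\alpha^2$ where our $E$ has first powers. Example \ref{x:powers} shows that the squares are not admissible, and that the powers of $E$ in \eqref{e:excess} and \eqref{e:flat} are optimal. Second, it bounds the Hausdorff distance by the same quantity as the flat distance, assuming almost minimality only at $p$. By Example \ref{x:spheres}, the supports need not converge at all under that assumption. Our substitute \eqref{e:haus} gives a polynomial rate, but with the power $1/6$ of $E$ instead of $1/2$; we do not claim that this power is optimal. Neither point affects Theorem \ref{t:main}.
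\end{Remark}

After a rigid motion, a dilation and possibly a change of orientation of $\Gamma$, we may assume from now on that $p=0$, $r=1$, $Q\ge0$, and that $\ell:=T_0\Gamma$ is the $x_1$-axis, oriented by $e_1$. We write $\kappa:=[\Gamma]_\alpha$. Theorem \ref{t:main} and the estimates \eqref{e:excess}, \eqref{e:flat} are proved in Sections \ref{s:straight}--\ref{s:decay}. Section \ref{s:supports} contains \eqref{e:haus} and the examples.

\section{Reduction to a straight boundary}\label{s:straight}

By \cite[4.2.25]{Federer}, a compactly supported $1$-dimensional integral current $Z$ is the sum of at most countably many currents $Z_i$, each given by a simple Lipschitz arc or loop, with $\|Z\|=\sum_i\|Z_i\|$ and $\|\partial Z\|=\sum_i\|\partial Z_i\|$. We apply this when
\begin{equation}\label{e:Z}
\spt Z\subset\partial\bB_1\qquad\text{and}\qquad\partial Z=Q\cur{-e_1}-Q\cur{e_1}.
\end{equation}
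Then all the curves lie in $\partial\bB_1$, exactly $Q$ of them are arcs from $e_1$ to $-e_1$, and the others are loops. In particular $\bM(Z)\ge Q\pi$.

To make the boundary straight, we add to $T$ the thin strip between $\Gamma$ and $\ell$.

\begin{Lemma}\label{l:straight}
Assume (a)--(c), with $\eps_0$ small depending on $\alpha$. There are a constant $C_1(\alpha)\ge1$ and an integral current $W$ such that $T':=T+W$ has boundary $Q\cur\ell$ in $\bB_1$ and
\begin{equation}\label{e:W}
\|W\|(\bB_\rho)\le C_1Q\kappa\rho^{2+\alpha},\qquad \|T'\|(\bB_\rho)\ge\tfrac\pi2Q\rho^2\qquad\text{for }0<\rho\le1.
\end{equation}
Moreover, $a:=\Lambda+2C_1\kappa\le\frac12$, and for a.e.\ $\rho\in\,]0,1[$
\begin{equation}\label{e:am3}
(1-a\rho^\alpha)\,\|T'\|(\bB_\rho)\le\bM(H)
\end{equation}
for every integer rectifiable $H$ in $\overline\bB_\rho$ with $\partial H=\partial(T'\res\bB_\rho)$.
\end{Lemma}

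\begin{proof}
As $\kappa$ is small, $\Gamma$ is the graph over an interval of $\ell$ of a function $\psi$ with $|\psi'|\le1$ and $|\psi(t)|\le C(\alpha)\kappa|t|^{1+\alpha}$. Extend $\psi$ continuously by constants; this adds nothing to the graph inside $\bB_1$. Let $W$ be $Q$ times the image of $\cur{[-1,1]\times[0,1]}$ under $(t,s)\mapsto(t,s\psi(t))$. Then $\partial W=Q\cur\ell-Q\cur\Gamma$ in $\bB_1$. The Jacobian of the map is at most $\sqrt2\,|\psi(t)|$, which gives the first bound in \eqref{e:W}.

For a.e.\ $\rho$ the slice
\[
Z^\rho:=\partial(T'\res\bB_\rho)-Q\cur\ell\res\bB_\rho
\]
is integral and, after dilation by $1/\rho$, satisfies \eqref{e:Z}. So $\bM(Z^\rho)\ge Q\pi\rho$, and integrating in $\rho$ gives the second bound. Finally, \eqref{e:am2} applied to $H-W\res\bB_\rho$ yields
\[
(1-\Lambda\rho^\alpha)\|T'\|(\bB_\rho)\le\bM(H)+2\|W\|(\bB_\rho)\le\bM(H)+2C_1\kappa\rho^\alpha\|T'\|(\bB_\rho).\qedhere
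\]
\end{proof}

\section{A filling inequality for curves in the sphere}\label{s:filling}

For $s\ge0$ define
\[
g(s):=\frac{\dist(s,\Z)}{4s+2}.
\]
This function is $1$-Lipschitz, since $|g'|\le\frac12+\frac12$ a.e. It is also subadditive, because its numerator is subadditive and its denominator is increasing. By continuity it is countably subadditive.

\begin{Proposition}\label{p:filling}
Let $Z$ be a $1$-dimensional integral current satisfying \eqref{e:Z}, and write $\bM(Z)=\pi\lambda$. Then there is an integral current $H$ in $\overline\bB_1$ with
\[
\partial H=Z+Q\cur\ell\res\bB_1\qquad\text{and}\qquad\bM(H)\le\tfrac\pi2\big(\lambda-g(\lambda)\big).
\]
\end{Proposition}

The cone over $Z$ has the same boundary and has mass $\frac\pi2\lambda$, so $g$ measures the gain over the cone. The gain comes from the next lemma, in which $D\subset\mathbb C$ is the unit disc.

\begin{Lemma}\label{l:fourier}
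Let $\gamma:\R/2\pi\Z\to\partial\bB_1$ be Lipschitz, with $|\gamma'|$ equal a.e.\ to a constant $s$. Then its harmonic extension $u:D\to\overline\bB_1$ satisfies
\[
\frac12\int_D|\nabla u|^2\le\pi\big(s-g(s)\big).
\]
\end{Lemma}

\begin{proof}
Write $\gamma(\phi)=\sum_{j\in\Z}c_je^{ij\phi}$, so that $u(te^{i\phi})=\sum_jc_jt^{|j|}e^{ij\phi}$. Since $|\gamma|=1$ and $|\gamma'|=s$, Parseval's identity gives
\[
\sum_j|c_j|^2=1,\qquad\sum_jj^2|c_j|^2=s^2,\qquad\frac12\int_D|\nabla u|^2=\pi\sum_j|j|\,|c_j|^2.
\]
Let $m:=\lfloor s\rfloor$. Every integer $j$ satisfies $(|j|-m)(|j|-m-1)\ge0$, that is, $(2m+1)|j|\le j^2+m(m+1)$. Therefore
\[
\sum_j|j|\,|c_j|^2\le\frac{s^2+m(m+1)}{2m+1}=s-\frac{(s-m)(m+1-s)}{2m+1}.
\]
It remains to note that $(s-m)(m+1-s)\ge\frac12\dist(s,\Z)$ and $m\le s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:filling}]
Decompose $Z$ into arcs and loops as in Section \ref{s:straight}. Their lengths add up to $\bM(Z)$ and $g$ is countably subadditive. It therefore suffices to treat a single curve of length $\pi\lambda$ and then add the fillings, whose sum converges in mass.

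\emph{A loop.} Parametrize it by $\gamma:\R/2\pi\Z\to\partial\bB_1$ with speed $\lambda/2$, and let $u$ be the harmonic extension. The Jacobian of $u$ is at most $\frac12|\nabla u|^2$. Hence the currents $u_\sharp\cur{tD}$ converge in mass, as $t\uparrow1$, to an integer rectifiable current $H$ with
\[
\bM(H)\le\pi\big(\tfrac\lambda2-g(\tfrac\lambda2)\big)\le\tfrac\pi2\big(\lambda-g(\lambda)\big),
\]
by Lemma \ref{l:fourier} and subadditivity. The curves $\phi\mapsto u(te^{i\phi})$ converge to $\gamma$ uniformly and in $W^{1,2}$, so $\partial H$ is the given loop.

\emph{An arc from $e_1$ to $-e_1$.} Parametrize it by $\gamma:[0,\pi]\to\partial\bB_1$ with speed $\lambda$. The reflection $J(x_1,x'):=(x_1,-x')$ fixes both endpoints, so $\gamma(-\phi):=J\gamma(\phi)$ extends $\gamma$ to a closed curve of speed $\lambda$. Its harmonic extension satisfies $u(\bar z)=Ju(z)$. Thus $u$ maps the real diameter into $\ell$, and the upper half disc $D^+$ carries half of the energy. As before, $u_\sharp\cur{tD^+}$ converges in mass to a current $H$ with $\bM(H)\le\frac\pi2(\lambda-g(\lambda))$. The boundary of $u_\sharp\cur{tD^+}$ consists of the image of the half circle, which converges to the given arc, and of a path in $\ell$. As a current, this path is the segment from $u(-t)$ to $u(t)$, which converges to $\cur\ell\res\bB_1$.
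\end{proof}

\section{Monotonicity formula and convergence to the cone}\label{s:decay}

Let $T'$ and $a$ be as in Lemma \ref{l:straight}. For $0<\rho\le1$ we define the mass ratio, normalized to equal $1$ for a half-plane, and two small perturbations of it:
\[
\theta(\rho):=\frac{2\|T'\|(\bB_\rho)}{\pi\rho^2},\qquad
\bar\theta(\rho):=(1-a\rho^\alpha)\,\theta(\rho),\qquad
f(\rho):=\exp(2a\rho^\alpha/\alpha)\,\theta(\rho).
\]
These functions are left continuous and locally of bounded variation. Let $x^\parallel$ and $x^\perp$ be the components of $x$ tangent and normal to $T'$ at $x$, and let $\nu$ be the measure on $]0,1[$ given by
\[
\nu(I):=\int_{\{|x|\in I\}}\frac{|x^\perp|^2}{|x|^4}\,d\|T'\|.
\]

\begin{Proposition}\label{p:mono}
Under the assumptions of Lemma \ref{l:straight} we have, as measures on $]0,1[$,
\begin{equation}\label{e:mono}
df\ge g(\bar\theta)\,\frac{d\rho}{\rho}+\frac\nu\pi.
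\end{equation}
Moreover $\Theta(T,0)$ exists, and $k:=2\Theta(T,0)=f(0^+)$ is an integer with $k\ge Q$.
\end{Proposition}

\begin{proof}
Set $\lambda(\rho):=\bM(Z^\rho)/(\pi\rho)$. Proposition \ref{p:filling}, rescaled to $\bB_\rho$, and \eqref{e:am3} give $\bar\theta\le\lambda-g(\lambda)$ for a.e.\ $\rho$. Since $g$ is nonnegative and $1$-Lipschitz,
\begin{equation}\label{e:gain}
g(\bar\theta)\le g(\lambda)+(\lambda-\bar\theta)\le2(\lambda-\bar\theta).
\end{equation}
Next integrate the inequality $1\ge|x^\parallel|/|x|+|x^\perp|^2/(2|x|^2)$ over annuli with respect to $\|T'\|$. By the coarea formula, the derivative of $\rho\mapsto\|T'\|(\bB_\rho)$ is at least $\bM(Z^\rho)\,d\rho+\frac12\rho^2\nu$. Equivalently, $d\theta\ge2(\lambda-\theta)\,d\rho/\rho+\nu/\pi$. Hence
\[
df\ge\exp(2a\rho^\alpha/\alpha)\Big(2(\lambda-\bar\theta)\frac{d\rho}\rho+\frac\nu\pi\Big),
\]
and \eqref{e:mono} follows from \eqref{e:gain}.

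In particular $f$ is nondecreasing, so $f$, $\theta$ and $\bar\theta$ have a common limit $k$ at $0$. By \eqref{e:W}, $k=2\Theta(T,0)$ and $k\ge Q$. Finally, $\int_0^1g(\bar\theta)\,d\rho/\rho\le f(1)<\infty$ forces $g(k)=0$, which means that $k\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}, except \eqref{e:haus}]
From now on constants depend only on $\alpha$ and $\Theta_0$; recall that $Q\le k=2\Theta_0$.

\emph{Step 1: decay of the excess.} Let $h:=f-k\ge0$. By (d) and \eqref{e:W} we have $\theta\le f\le f(1)\le C$, and consequently
\begin{equation}\label{e:close}
|f(\rho)-\bar\theta(\rho)|+|h(\rho)-2e(0,\rho)|\le Ca\rho^\alpha.
\end{equation}
For small $\eps_0$ this gives $h\le h(1)\le\frac12$. Since $k$ is an integer, $g(f)\ge h/(4k+4)$. Define $\beta$ by
\[
2\beta:=\min\Big\{\frac\alpha2,\frac1{4k+4}\Big\}.
\]
Then $g(\bar\theta)\ge2\beta h-Ca\rho^\alpha$, and \eqref{e:mono} implies $d(\rho^{-2\beta}h)\ge-Ca\rho^{\alpha-2\beta-1}d\rho$. Integrating over $[\rho,1[$, we obtain
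\begin{equation}\label{e:h}
h(\rho)\le(h(1)+Ca)\,\rho^{2\beta}\le CE\rho^{2\beta}.
\end{equation}
Together with \eqref{e:close}, this proves \eqref{e:excess}.

\emph{Step 2: convergence.} By \eqref{e:mono}, $\nu(]0,s[)\le\pi h(s)$. The Cauchy--Schwarz inequality and \eqref{e:h} then give, for $s\le1$,
\begin{equation}\label{e:perp}
\int_{\bB_s}|x^\perp|\,d\|T'\|\le s^2\,\nu(]0,s[)^{1/2}\,\|T'\|(\bB_s)^{1/2}\le CE^{1/2}s^{3+\beta}.
\end{equation}
For $0<\sigma<\rho\le1$ consider, in $\bB_{1/\rho}$, the current
\[
V^{\sigma,\rho}:=\Psi_\sharp\big(\cur{[\sigma,\rho]}\times T'\big),\qquad\text{where }\Psi(t,x):=x/t.
\]
The rectifiable $2$-current $\Psi_\sharp(\cur{[\sigma,\rho]}\times\partial T')$ is supported in the line $\ell$, so it vanishes. The homotopy formula therefore reads $T'_\rho-T'_\sigma=\partial V^{\sigma,\rho}$. The Jacobian of $\Psi$ on the product is $t^{-4}|x^\perp|$. By \eqref{e:perp}, for $R\le1/\rho$,
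\begin{equation}\label{e:V}
\|V^{\sigma,\rho}\|(\bB_R)\le\int_\sigma^\rho t^{-4}\int_{\bB_{Rt}}|x^\perp|\,d\|T'\|\,dt\le CE^{1/2}R^{3+\beta}\rho^\beta.
\end{equation}
Since $V^{\sigma',\rho}-V^{\sigma,\rho}=V^{\sigma',\sigma}$ for $\sigma'<\sigma$, the currents $V^{\sigma,\rho}$ converge in mass, as $\sigma\downarrow0$, to an integer rectifiable current $V^\rho$ with the same bound. Hence $T'_\sigma$ converges in every ball to a current $S$, and
\begin{equation}\label{e:decomp}
T'_\rho-S=\partial V^\rho,\qquad T_\rho-S=\partial V^\rho-W_\rho\qquad\text{in }\bB_{1/\rho}.
\end{equation}
The limit $S$ has boundary $Q\cur\ell$ and is locally integral by the closure theorem; so $V^\rho$ is locally integral too. It is a cone, because $S_t=\lim_{\sigma\downarrow0}T'_{t\sigma}=S$ for all $t>0$. By \eqref{e:W}, the rescaled strip satisfies $\|W_\rho\|(\bB_R)\le C\kappa R^{2+\alpha}\rho^\alpha$. As $\kappa\le E^{1/2}$, \eqref{e:V} and \eqref{e:decomp} show that $T_\rho\to S$ and prove \eqref{e:flat}.

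\emph{Step 3: minimality of $S$.} This is the usual comparison argument. Let $Y$ be a compactly supported integral $3$-current. By \eqref{e:V} and Fatou's lemma we can choose $R$, with $\spt Y\subset\bB_R$, such that the slices
\[
X_j:=\partial(V^{1/j}\res\bB_R)-(\partial V^{1/j})\res\bB_R\qquad(j>R)
\]
are integer rectifiable, $\liminf_j\bM(X_j)=0$, and \eqref{e:am3} holds at all the radii $R/j$. By \eqref{e:decomp}, the current $S\res\bB_R+\partial Y-X_j$ has the same boundary as $T'_{1/j}\res\bB_R$. Therefore
\[
\big(1-a(R/j)^\alpha\big)\|T'_{1/j}\|(\bB_R)\le\|S+\partial Y\|(\bB_R)+\bM(X_j).
\]
By lower semicontinuity of the mass, $\|S\|(\bB_R)\le\|S+\partial Y\|(\bB_R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Whatever the value of $\eps_0$, conditions (a)--(c) hold in all sufficiently small balls $\bB_r(p)$, with $\Lambda=0$. By Proposition \ref{p:mono} the density $\Theta_0:=\Theta(T,p)$ exists. So (d) also holds for small $r$, and Theorem \ref{t:rate} applies.
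\end{proof}

\section{Convergence of the supports and two examples}\label{s:supports}

The estimate \eqref{e:haus} follows in the standard way from \eqref{e:decomp} and a lower density bound.

\begin{proof}[Proof of \eqref{e:haus}]
Fix $\rho\le\frac12$ and set $\delta:=E^{1/2}\rho^\beta$, so that $\|V^\rho\|(\bB_2)+\|W_\rho\|(\bB_2)\le C\delta$. Let $A$ be one of the currents $T_\rho$, $S$ and let $A'$ be the other. Take $x\in\spt A\cap\overline\bB_1$ and put $d:=\dist(x,\spt A')$. Both supports contain $0$, so $d\le1$. We claim that $d^3\le C\delta$.

In $\bB_{3/2}$, each point of $\spt\partial A$ is within $C\kappa\rho^\alpha\le C\delta$ of $\spt\partial A'\subset\spt A'$. So either $d\le C\delta$, and the claim holds, or $d>0$ and $\bB_{d/2}(x)$ does not meet $\spt\partial A$. In the second case
\[
\|A\|(\bB_s(x))\ge s^2/C\qquad\text{for }s\le d/2.
\]
Indeed, Proposition \ref{p:mono} with $Q=0$ and $\kappa=0$ gives this bound for balls centered at points of density at least $1$, and such points are dense in $\spt A$. Choose $s\in\,]d/4,d/2[$ so that $\|A\|(\partial\bB_s(x))=0$ and the slice $X$ of $V^\rho$ by $\partial\bB_s(x)$ is integer rectifiable with $\bM(X)\le C\delta/d$. Since $A'$ vanishes in $\bB_s(x)$, \eqref{e:decomp} shows that $A\res\bB_s(x)$ and $X+W_\rho\res\bB_s(x)$ have the same boundary up to sign. Now \eqref{e:am2} gives $d^2\le C\delta/d$, as claimed.

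Thus each point of either support in $\overline\bB_1$ is within $d_0:=C\delta^{1/3}$ of the other support. It remains to find nearby points inside $\overline\bB_1$, and we may assume $d_0<1$. If $x\in\spt T_\rho\cap\overline\bB_1$, a nearest point of the cone $\spt S$ lies in $\overline\bB_1$. If $x\in\spt S\cap\overline\bB_1$, some point of $\spt T_\rho$ is within $d_0$ of $(1-d_0)x$. That point lies in $\overline\bB_1$ and is within $2d_0$ of $x$.
\end{proof}

We end with the examples announced in Remark \ref{r:compare}. In both we work in $\R^3$ with $Q=1$, $p=0$, $r=1$ and $\alpha\le1$. The parameter $\tau>0$ is small, and the constants $c,C>0$ do not depend on it. The tangent cone is $S=\cur{\{x_2>0,\ x_3=0\}}$. Almost minimality at $0$ is checked with the form $\omega:=dx_1\wedge dx_2$, through the inequality
\begin{equation}\label{e:cal}
\|T+\partial Y\|(\bB_\rho)\ge(T\res\bB_\rho)(\omega)\qquad\text{if }\spt Y\subset\bB_\rho.
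\end{equation}

\begin{Example}\label{x:powers}
Fix smooth, nonnegative, nonzero functions $\varphi$ and $\zeta$, compactly supported in $]0,\frac14[$ and in $\{x\in\R^2:x_2>0,\ \frac12<|x|<\frac34\}$ respectively. Let $T$ be the graph of $\tau\zeta$ over $\{x_2>b\,\varphi(x_1)\}$, where $b$ is determined by
\[
b\int\varphi=\int\Big(\sqrt{1+\tau^2|\nabla\zeta|^2}-1\Big).
\]
Then $e(0,1)=0$, $c\tau^2\le b\le C\tau^2$ and $[\Gamma]_\alpha\le C\tau^2$. We have $\omega(\vec T)=1$ in $\bB_{1/2}$ and $\omega(\vec T)\ge1-C\tau^2$ everywhere, so by \eqref{e:cal} condition (c) holds with $\Lambda=C\tau^2$. On the other hand
\[
|e(0,\tfrac12)|\ge c\tau^2\qquad\text{and}\qquad\mathbf d_{\bB_1}(T,S)\ge c\tau.
\]
For the second inequality, test $T-S$ with $\chi x_3\,\omega$, where $\chi\in C_c^\infty(\bB_1)$ equals $1$ on $\bB_{4/5}$. With $\Lambda^2+[\Gamma]_\alpha^2$ in the definition of $E$, these two quantities would be at most $C\tau^4$ and $C\tau^2$.
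\end{Example}

\begin{Example}\label{x:spheres}
Let $T:=S+\sum_{j\ge1}\partial\cur{\bB_{\tau4^{-j}}(2^{-j}e_3)}$. The spheres have area at most $C\tau^2\rho^4$ in $\bB_\rho$, so by \eqref{e:cal} conditions (a)--(d) hold with $\Lambda=C\tau^2$. Yet for every $\rho=2^{-j}$ the set $\spt T_\rho\cap\overline\bB_1$ contains $(1-\tau2^{-j})e_3$, whose distance from $\spt S$ is at least $\frac12$.
\end{Example}

\end{document}
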